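\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{wdmc}{Algorithm WDMC}
\numberwithin{equation}{section}

\def\E{\mathbf{E}}
\def\T{\mathbb{T}}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\tV{\widetilde V}
\def\vo{v^\circ}
\def\bx{\mathbf{x}}

\begin{document}

\title{Diffusion Monte Carlo in polynomial time\\ for a Bose gas in the continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe a version of diffusion Monte Carlo (DMC) in which branching is followed by worm moves on the past of each sample. We prove that it computes the grand canonical ground state energy of an interacting Bose gas in continuous space at a cost polynomial in the volume, the inverse coupling and the inverse accuracy. The pair potential is repulsive, of finite range, and has a positive Fourier transform with power law decay. In units set by its range, the coupling and the external potential must be below a negative power of the logarithm of the problem size. The number of particles may therefore be exponentially large in a power of the inverse coupling. The proof uses no guiding function, no spectral gap of the Hamiltonian and no information about the phase of the gas.
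\end{abstract}

\tableofcontents

\section{Introduction}

Diffusion Monte Carlo (DMC) \cite{Kal62,And75} estimates the lowest eigenvalue of a Schr\"odinger operator by letting an ensemble of random configurations diffuse and branch according to the Feynman--Kac formula. Its main use is for many-body operators such as
\begin{equation}\label{e:H}
\mathcal H_n=\sum_{i=1}^n\bigl(-\Delta_i+U(x_i)\bigr)+\lambda\sum_{i<j}v(x_i-x_j)\;,
\end{equation}
which we consider on the torus $\T=(\R/L\mathbb Z)^d$. The ground state of \eqref{e:H} is positive and symmetric, so it describes bosons and there is no sign problem. A grid method has a cost exponential in $n$, and the point of using a random method is to avoid this.

The mathematical theory of DMC does not say whether it succeeds. For a fixed operator, convergence in the size of the ensemble is well studied \cite{DM04,CDM24}, and Hairer and Weare \cite{HW14} showed how to reduce the variance at equal workload by giving each sample a ticket. These results do not control the dependence on $n$. Numerical and heuristic evidence \cite{Nem10,BM12} indicates that the ensemble has to grow exponentially. Indeed, branching keeps or discards an entire configuration, whereas a large configuration is typically good in some places and poor in others.

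In this article we add local moves which repair the past of each sample, and we prove that the resulting algorithm has polynomial cost. For the potentials $v$ of Assumption~\ref{a:v} below, it computes the ground state energy with total error $\eps$ in $(L/\lambda\eps)^{C}$ operations, provided that
\[
\lambda+\|U\|_{C^r}\le c\,\log^{-4}(L/\lambda\eps)\;.
\]
Here $r$, $c$ and $C$ depend only on $d$ and $v$. The box may thus be exponentially large in $\lambda^{-1/4}$, while ordinary perturbation theory about the free gas needs an interaction which is small compared with the gap $L^{-2}$. We know of no earlier polynomial-time guarantee at zero temperature for a repulsive Bose gas in the continuum with an extensive interaction energy. The moves are those of the worm algorithm \cite{PST98,BPS06}, and the combination of resampling with Markov moves goes back to \cite{GB01}. Our contribution is the analysis.

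The absence of a sign problem is not believed to be enough for such a result, since lattice bosons with repulsion between different sites are computationally hard in general \cite{BH17}. Bravyi \cite{Bra15} analysed a DMC-type algorithm given a suitable guiding state. Unconditional polynomial bounds are known for certain quantum ferromagnets \cite{BG17,RT25}, by way of the theory of matchings \cite{JS89}. Recently an approximation scheme was found for counting the common bases of two matroids \cite{OAI26,CL26}, and efficient classical algorithms were obtained for Fermi--Hubbard models with Kramers symmetry \cite{RTPZ26}. Quantum algorithms for lattice bosons are studied in \cite{BRS26}.

These results concern discrete models, and the unconditional classical ones rest on exact algebraic properties of the weights. For matroids, the property is that certain quadratic forms have just one positive eigenvalue. A pair potential of positive range does not preserve it. If $\phi$ and $\phi'$ have disjoint supports, then the kernel $\phi\otimes\phi'+\phi'\otimes\phi$ has one positive eigenvalue, but its product with $e^{-\tau v(x-y)}$ has in general many.

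We owe to the work on matroids, as we understand it, the idea of building a flow one variable at a time and controlling it by a quadratic form whose cross terms cancel. No result of that work is used. The new ingredient is to reveal the variables in order of imaginary time, so that the future is always averaged. This yields an exact formula for the variance of an arbitrary function of the path, in which the only term of uncertain sign is the interaction between two additional particles. Diffusion makes the weight of the future nearly constant over the range of $v$, and this is enough to make that term positive.

The result has limits. It does not cover a fixed $\lambda$ as $L\to\infty$, hard cores, or potentials that are not of positive type. It concerns the energy at given chemical potential, and the exponent $C$ is far from practical.

Section~\ref{s:alg} gives the algorithm and the results, and Section~\ref{s:ex} gives two examples. The proofs occupy Sections~\ref{s:add} to~\ref{s:bias}.

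\subsection{Notations}

A configuration $X$ is a finite collection of points of $\T$, and $X+y$ is obtained by adding the point $y$. The symbol $*$ stands for an absent particle, so $X+*=X$, and $\T_*=\T\cup\{*\}$. Densities on $\T_*$ refer to Lebesgue measure plus a unit mass at $*$. We write $p_t$ for the kernel of $e^{t\Delta}$ on $\T$ and $\langle\zeta\rangle=(1+|\zeta|^2)^{1/2}$. The positive constants $c$ and $C$ depend only on $d$ and $v$, and may change from line to line.

\section{The algorithm and a summary of our main results}\label{s:alg}

\begin{assumption}\label{a:v}
The function $v\colon\R^d\to[0,\infty)$ is continuous and compactly supported, and for some $\sigma>d/2$ its Fourier transform satisfies
$c\langle\zeta\rangle^{-2\sigma}\le\hat v(\zeta)\le C\langle\zeta\rangle^{-2\sigma}$.
\end{assumption}

Let $V(X)$ be the potential in \eqref{e:H} and $E_n$ the lowest eigenvalue of $\mathcal H_n$, with $E_0=0$. The chemical potential is included in $U$, and our aim is to compute $E=\inf_{n\ge0}E_n$. For $\lambda,\eps\in(0,1]$ and $r=\lceil\sigma\rceil$, set
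\[
N=\frac L{\lambda\eps}\;,\qquad \kappa=\lambda+\|U\|_{C^r}\;.
\]
We assume throughout that
\begin{equation}\label{e:small}
L\ge C\;,\qquad \kappa\le c_\star\log^{-4}N\;.
\end{equation}
The algorithm has the parameters
\[
S=\lceil C_2(\kappa/\lambda)\log^2N\rceil\;,\quad \tau=N^{-c_2}\;,\quad K=\lceil N^{c_1}/\tau\rceil\;,\quad \eta=N^{-c_3}\;,
\]
and we write $\beta=K\tau$. The constants $C_2,c_1,c_2,c_3$ are chosen large, in this order, in Section~\ref{s:bias}. The constant $c_\star$ is chosen small and last. Since $N\ge1/c_\star$, we may assume that $N$ is as large as we like.

We first soften the potential in places where there are more than $S$ particles. Let $\theta_1\colon\R^d\to[0,1]$ be smooth, even, supported in the unit ball and equal to $1$ for $|x|\le1/2$. Set $\theta=\theta_1(\cdot/R)$ and $\vo=v/(\theta*\theta)$. As $R\to\infty$, a multiple of $\vo$ equals $v(1+\chi_R)$ with $\chi_R\to0$ in $C_c^\infty$. We can therefore fix $R\ge1$ so that $\vo$ also satisfies Assumption~\ref{a:v}. For $z\in\T$, set
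\[
m_z=\sum_i\theta(x_i-z)\;,\qquad e_z=\sum_{i<j}\theta(x_i-z)\theta(x_j-z)\,\vo(x_i-x_j)\;,
\]
so that $\int e_z\,dz=\sum_{i<j}v(x_i-x_j)$. Let $\omega_1$ be smooth and non-increasing, with $\omega_1(t)=1$ for $t\le3$ and $\omega_1(t)=4/t$ for $t\ge5$. Let $G_1$ be smooth, zero on $[0,1]$, with $0\le G_1''\le C_1\omega_1$ everywhere and $G_1''=C_1\omega_1$ on $[2,\infty)$. The constant $C_1$ is fixed in Lemma~\ref{l:V}. With $\omega=\omega_1(\cdot/S)$ and $G=S^2G_1(\cdot/S)$, define
\begin{equation}\label{e:tV}
\tV(X)=\sum_iU(x_i)+\lambda\int_\T\bigl(\omega(m_z)e_z+G(m_z)\bigr)\,dz\;.
\end{equation}
Then $\tV(X)=V(X)$ whenever $\max_zm_z\le S$.

Next, we let particles appear and disappear with the small weight $\eta$. Fix $r_0\le1/4$ such that $\vo\ge c$ on the ball of radius $r_0$, and cut $\T$ into $n_c\le CL^d$ equal cubes of diameter at most $r_0$. At each time level $j\ge1$, every cube offers $S$ \emph{slots}, so there are $n_s=Sn_c$ slots per level. A \emph{path} $\bx$ of length $k\le K$ assigns to each slot $i$ of level $j_i\le k$ a sequence $(x^i_j)_{j_i\le j\le k}$ in $\T_*$. Let $X_j$ be the configuration formed by the $x^i_j$. The weight of the path is
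\[
W(\bx)=\prod_{j=1}^k\Bigl(e^{-\tau\tV(X_j)}\prod_{i:\,j_i\le j}q^i_j(x^i_j)\Bigr)\;.
\]
For $j=j_i$, the measure $q_j^i$ is $\delta_*$ plus $\eta$ times the uniform law on the cube of slot $i$. For $j>j_i$ it is $q(x^i_{j-1},\cdot)$, where
\[
q(x,dy)=p_\tau(x-y)\,dy+\eta\,\delta_*(dy)\quad(x\in\T)\;,\qquad q(*,\cdot)=\delta_*\;.
\]
We call $i$ \emph{active} at level $j$ if $j=j_i$ or $x^i_{j-1}\ne*$. Write $\Omega$ for the set of paths of length $k$, $Z_k$ for its total weight, and $\pi_k=W/Z_k$.

Finally we describe the moves. A \emph{worm state} starting at level $j$ consists of a path and an additional line $\gamma=(\gamma_j,\dots,\gamma_k)$ with $\gamma_j\in\T$. Its weight is obtained from $W(\bx)$ by replacing $X_l$ with $X_l+\gamma_l$ for $l\ge j$ and multiplying by $\prod_{l>j}q(\gamma_{l-1},\gamma_l)$. Let $\Omega_j$ consist of these states together with the paths, for which we put $\gamma\equiv*$. Let $\Omega_{k+1}=\Omega$.
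\begin{itemize}
\item The \emph{swap} $\mathsf s_{j,i}$ acts on $w\in\Omega_j$ by exchanging $\gamma$ and $(x^i_l)_{l\ge j}$. It is accepted with probability $1\wedge W(\mathsf s_{j,i}w)/W(w)$.
\item The \emph{shift} at level $j$ turns a worm state $w$ starting at level $j$ into the state $w^-\in\Omega_{j+1}$ obtained by erasing $\gamma_j$. It is accepted with probability $1\wedge\varrho W(w^-)/W(w)$. Conversely, it turns $w^-\in\Omega_{j+1}$ into $w$ by drawing $\gamma_j$ with density $\varrho$, and is then accepted with probability $1\wedge W(w)/(\varrho W(w^-))$. Here $\varrho=L^{-d}$ if $w^-\in\Omega$, and $\varrho=p_\tau(\gamma_j-\gamma_{j+1})$ otherwise.
\end{itemize}
One step picks one of these moves uniformly and does nothing if it does not apply. This chain is reversible with respect to $W$. An \emph{excursion} from a path does nothing with probability $1/2$, and otherwise takes steps until the first return to $\Omega$. Excursions form a Markov chain which is reversible with respect to $\pi_k$.

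\begin{wdmc} DMC with worm moves
{\tt
\begin{enumerate}
\item Take $M$ empty paths and set $k=0$.
\item Extend every path by one level, drawing each active $x^i_{k+1}$ independently from $q^i_{k+1}/(1+\eta)$.
\item Give the $l$th path the weight
\[
P^{(l)}=(1+\eta)^{\#\{i\ \mathrm{active}\}}e^{-\tau\tV(X_{k+1})}
\]
and record the average $\widehat r_k$ of these weights.
\item Draw $M$ paths independently from the ensemble, with probabilities proportional to $P^{(l)}$.
\item Apply $n_{\rm mix}$ excursions to each of them. Increase $k$ by one and, if $k<K$, go back to Step 2.
\item Return $\widehat E=-\beta^{-1}\sum_{k<K}\log\widehat r_k$.
\end{enumerate}}
\end{wdmc}

Without Step 5 this is DMC with a fixed population and the usual growth estimator. We count as one operation an arithmetic operation, a draw of a uniform or Gaussian variable, or an evaluation of $v$, $U$ or one of the fixed functions above.

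\begin{theorem}\label{t:main}
Let $v$ satisfy Assumption~\ref{a:v}. There are constants, depending only on $d$ and $v$, such that under \eqref{e:small} and with suitable $M,n_{\rm mix}\le N^C$, Algorithm WDMC returns within $N^C$ operations a number with
\[
|\widehat E-E|\le\eps\;,
\]
except with probability at most $1/4$.
\end{theorem}

Taking the median of independent runs makes the failure probability exponentially small. The core of the proof is the following bound.

\begin{theorem}\label{t:gap}
Under the same assumptions, for every $k\le K$ the chain of excursions has spectral gap at least $N^{-C}$ in $L^2(\pi_k)$. An excursion started from $\pi_k$ has mean length at most $N^C$.
\end{theorem}

\section{Two examples}\label{s:ex}

\subsection{Soft spheres}

Let $d=3$ and $v(x)=(1-|x|)_+^2$. With $s=|\zeta|$, we have
\[
\hat v(\zeta)=8\pi s^{-5}(2s+s\cos s-3\sin s)\;.
\]
This is strictly positive, because $s-3\sin s/(2+\cos s)$ has derivative $(1-\cos s)^2/(2+\cos s)^2$. So Assumption~\ref{a:v} holds with $\sigma=2$. Take $U\equiv-\lambda$. A constant trial state gives $E\le-c\lambda L^3$, and since $E_n\ge-\lambda n$, the ground state has at least $cL^3$ particles. Theorem~\ref{t:main} gives its energy with error $1/L$, in time polynomial in $L/\lambda$, for all $L\le\exp(c\lambda^{-1/4})$.

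\subsection{Traps, optical lattices and disorder}

Let $U_0$ be a potential with bounded $C^r$ norm on a torus of side $L_0$, and let the interaction be $\lambda\rho^{-2}v(x/\rho)$, of range $\rho\le1$. Rescaling by $\rho$ gives \eqref{e:H} with $L=L_0/\rho$ and $\kappa\le\lambda+\rho^2\|U_0\|_{C^r}$. So \eqref{e:small} asks that $\lambda$ and $\rho$ be polylogarithmically small, but it does not ask that $U_0$ be small. In particular $U_0$ may be a deep periodic or random potential, in which tunnelling is much weaker than the interaction. For $d=1$ and $\lambda=g\rho$, the interaction approximates a contact potential of strength $g\int v$, and $g$ can be any fixed positive number.

\section{Adding particles to a configuration}\label{s:add}

We study here how the potential, and the weight of the future, respond to one or two additional particles. All configurations below have at most $\bar n=Kn_s+3\le N^C$ points.

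Let $B\subset\R^d$ be the closed ball of radius $R$. For a finite signed measure $f$ on $B$, set $\|f\|_*^2=\iint\vo(\xi-\xi')f(d\xi)f(d\xi')$. This is equivalent to the squared $H^{-\sigma}$ norm. For a kernel $\Gamma$ on $B\times B$, set
\[
\|\Gamma\|=\sup\Bigl\{\Bigl|\iint\Gamma\,df\,df'\Bigr|:\|f\|_*,\|f'\|_*\le1\Bigr\}\;.
\]
Functions of one variable are viewed as kernels which are constant in the other.

\begin{lemma}\label{l:norm}
\begin{enumerate}
\item[(a)] We have $\sup|\Gamma|\le C\|\Gamma\|$ and $\|\Gamma\Gamma'\|\le C\|\Gamma\|\|\Gamma'\|$. Hence $\|e^\Gamma-1\|\le e^{C\|\Gamma\|}-1$.
\item[(b)] We have $|\int\phi\,df|\le C\|\phi\|_{C^r}\|f\|_*$. The norm of a smooth kernel is controlled by the suprema of finitely many of its derivatives.
\item[(c)] The kernels $\vo(w+s\xi-s\xi')$ and $\vo(w+s\xi)$ have norm at most $C$, uniformly in $w\in\R^d$ and $s\in[0,1]$.
\end{enumerate}
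\end{lemma}

\begin{proof}
The first bound follows by taking point masses. In the Hilbert space defined by $\|\cdot\|_*$, write $\Gamma(\xi,\xi')=\langle\delta_\xi,T\delta_{\xi'}\rangle$ with $\|T\|=\|\Gamma\|$, and similarly for $\Gamma'$. Then $\Gamma\Gamma'$ is represented by $T\otimes T'$ on the vectors $\delta_\xi\otimes\delta_\xi$. Moreover,
\[
\Bigl\|\int\delta_\xi\otimes\delta_\xi\,f(d\xi)\Bigr\|^2=\iint\vo(\xi-\xi')^2f(d\xi)f(d\xi')\le C\|f\|_*^2\;,
\]
because $\langle\cdot\rangle^{-2\sigma}*\langle\cdot\rangle^{-2\sigma}\le C\langle\cdot\rangle^{-2\sigma}$ when $2\sigma>d$. This proves (a).

The first claim in (b) is the duality of $H^\sigma$ and $H^{-\sigma}$, after a cutoff. It gives $|\hat f(\zeta)|\le C\langle\zeta\rangle^r\|f\|_*$, and the second claim follows by Fourier expansion.

For (c), by Fourier inversion and Cauchy--Schwarz it suffices to show that
\[
\int\langle\zeta\rangle^{-2\sigma}|\hat f(s\zeta)|^2\,d\zeta\le C\|f\|_*^2\;.
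\]
On $|s\zeta|\le1$ we use $|\hat f(s\zeta)|\le C\|f\|_*$. On the complement, a change of variables gives the bound $Cs^{2\sigma-d}\|f\|_*^2$.
\end{proof}

The interaction of two particles added to $X$ is
\[
v_X(y,y')=\tV(X+y+y')-\tV(X+y)-\tV(X+y')+\tV(X)\;.
\]
The purpose of \eqref{e:tV} is to keep $v_X$ positive definite while bounding the energy of a single added particle.

\begin{lemma}\label{l:V}
If $C_1$ is large enough, the following hold.
\begin{enumerate}
\item[(a)] There is an integer $n_1\le C\kappa/\lambda$, with $C$ independent of $C_2$, such that for $V^\sharp\in\{V,\tV\}$ the increment $V^\sharp(X+y)-V^\sharp(X)$ is at least $-\kappa$, and is at least $7\kappa$ if $X$ has $n_1$ points within distance $r_0$ of $y$. Consequently $V^\sharp(X)\ge\kappa(|X|-n_*)$, where $n_*=2n_1n_c$.
\item[(b)] For $w,w'\in\T_*$ and $s\in[0,1]$, the kernel $\tV\bigl(X+(w+s\xi)+(w'+s\xi')\bigr)-\tV(X)$ has norm at most $\Phi:=C\kappa\log^3N$. An absent particle remains absent when it is shifted.
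\item[(c)] We have $v_X(y,y')=\lambda\int\theta(y-z)\theta(y'-z)\Gamma_z(y-z,y'-z)\,dz$, where
\[
\|\Gamma_z\|\le C\omega(m_z)\;,\qquad\iint\Gamma_z\,df\,df\ge c\,\omega(m_z)\|f\|_*^2\;.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $z$ and write $m=m_z(X)$, $e=e_z(X)$, $t=\theta(y-z)$, $t'=\theta(y'-z)$ and $\ell(y)=\sum_i\theta(x_i-z)\vo(y-x_i)$. Then $0\le e\le Cm^2$ and $\ell\ge0$. By Lemma~\ref{l:norm}, $\ell(w+s\xi)$ has norm at most $Cm$. The integrand of \eqref{e:tV} at $X+y+y'$ is
\begin{equation}\label{e:cell}
\omega(m+t+t')\bigl(e+t\ell(y)+t'\ell(y')+tt'\vo(y-y')\bigr)+G(m+t+t')\;.
\end{equation}
We have $m\omega(m)\le CS$ and $G'(m)\le CS\log N$. For $l\ge0$ we also have
\begin{equation}\label{e:der}
|\omega^{(l)}(m)|+|G^{(l+2)}(m)|\le C\omega(m)(S+m)^{-l}\;,
\end{equation}
where only the bound on $G$ depends on $C_1$.

For (a), take $y'=*$. If $m\le5S/2$, the increment of the integrand is at least $t\ell(y)$. Otherwise, the change in $\omega$ contributes at least $-CSt$ and the change in $G$ at least $C_1St/2$, so the increment is at least $St$ for large $C_1$. Let $n$ be the number of points of $X$ within $r_0$ of $y$. For $|z-y|\le R/4$ we have $t=1$ and $\ell(y)\ge cn$. Integrating over $z$, the increment of $\tV$ is at least $-\kappa+c\lambda\min(n,S)$, and the same is clear for $V$. This gives $n_1$, and we note that $2n_1\le S$. The last claim follows by adding the particles of each cube one at a time.

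For (b), only a set of $z$ of bounded volume contributes. By \eqref{e:der} and Lemma~\ref{l:norm}, the difference between \eqref{e:cell} and $\omega(m)e+G(m)$ has norm at most $CS\log N$. The terms involving $U$ have norm at most $C\kappa$, and $\lambda S\le C\kappa\log^2N$.

For (c), the second difference of \eqref{e:cell} is $tt'\Gamma_z$, with
\begin{align*}
\Gamma_z={}&\omega(m+t+t')\vo(y-y')+\ell(y)\int_0^1\omega'(m+t+\alpha t')\,d\alpha+\ell(y')\int_0^1\omega'(m+\alpha t+t')\,d\alpha\\
&+\int_0^1\!\!\int_0^1(e\,\omega''+G'')(m+\alpha t+\alpha't')\,d\alpha\,d\alpha'\;.
\end{align*}
This has norm at most $C\omega(m)$. By \eqref{e:der}, evaluating $\omega,\omega',\omega'',G''$ at $m$ changes it by at most $C\omega(m)/S$ in norm. The quadratic form of the resulting kernel is
\[
\omega(m)\|f\|_*^2+2\omega'(m)f(1)f(\ell)+\bigl(e\,\omega''(m)+G''(m)\bigr)f(1)^2\;.
\]
For $m\le3S$ this is at least $\omega(m)\|f\|_*^2$. For $m>3S$, the bound $|f(\ell)|\le Cm\|f\|_*$ shows that it is at least $\frac12\omega(m)\|f\|_*^2+(C_1-C)\omega(m)f(1)^2$. We take $C_1\ge C$ and use that $S$ is large.
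\end{proof}

Fix the length $k$. For $j\le k$, let $h_j(X)$ be the total weight of the levels $j+1,\dots,k$ when the configuration at level $j$ is $X$. Thus $h_k=1$.

\begin{lemma}\label{l:A}
There is $A\le N^C$ such that $A^{-1}\le h_j(X+y)/h_j(X)\le A$ for all $j$, $X$ and $y$.
\end{lemma}

\begin{proof}
For $j<k$, letting the added particle disappear at once gives the lower bound $\eta$. Let $A_j$ be the supremum of the ratio, and let $\bar q=C\tau^{-d/2}$ bound all the densities $q^i_j$. We split $h_j(X+y)$ according to the fate of the added particle at level $j+1$.

If it disappears, the contribution is $\eta h_j(X)$. Suppose that it lands in a cube whose $S$ slots of level $j+1$ are all used. By Lemma~\ref{l:V}(a), it then raises the potential by at least $\kappa$, so the contribution is at most $e^{-\tau\kappa}A_{j+1}h_j(X)$. In the remaining case one of these slots is empty, and we may let this slot create the particle instead. This replaces a density of at most $\bar q$ by one of at least $\eta$, and produces a term of $h_j(X)$. Summing over slots,
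\[
A_j\le e^{-\tau\kappa}A_{j+1}+\eta+n_s\bar q/\eta\;.
\]
Since $A_k=1$ and $\tau\kappa\ge\tau/N$, the claim follows.
\end{proof}

Smoothing by the heat kernel improves this crude bound to near constancy on the scale of $R$. The crude bound enters only through $\log A$.

\begin{lemma}\label{l:smooth}
Let $\delta>0$. If $c_\star$ is small enough, then for all $j$, $X$ and $z$,
\begin{equation}\label{e:smooth}
\Bigl\|\frac{h_j\bigl(X+(z+\xi)+(z+\xi')\bigr)}{h_j(X+z+z)}-1\Bigr\|\le\delta\;.
\end{equation}
The same holds with one added particle. In particular, for small $\delta$,
\begin{equation}\label{e:harnack}
h_j(X+y)\le e^{C\delta(1+|y-y'|)}h_j(X+y')\;,\qquad y,y'\in\T\;.
\end{equation}
\end{lemma}

\begin{proof}
Let $T=n\tau\ge\log N$ be such that $\Phi T\le1$, so that $T\le N$. Give each added particle $n$ Gaussian increments in $\R^d$, continuing with unused increments if it disappears or if level $k$ is reached. Let $\Sigma$ and $\Sigma'$ be their sums. Let $\E^*$ refer to the normalised weights making up $h_j(X+z+z)$, and let $\gamma_l,\gamma_l'$ be the positions of the added particles at level $j+l$.

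Shift $\gamma_l$ by $s_l\xi$ and $\gamma'_l$ by $s_l\xi'$, where $s_l=1-l/n$. This moves the starting points to $z+\xi$ and $z+\xi'$ and leaves the levels from $j+n$ onwards unchanged. By this change of variables, the ratio in \eqref{e:smooth} is $\E^*e^\Gamma$, where
\begin{align*}
\Gamma={}&\frac{\xi\cdot\Sigma+\xi'\cdot\Sigma'}{2T}-\frac{|\xi|^2+|\xi'|^2}{4T}\\
&-\tau\sum_{l=1}^{n\wedge(k-j)}\Bigl(\tV\bigl(X_{j+l}+(\gamma_l+s_l\xi)+(\gamma_l'+s_l\xi')\bigr)-\tV(X_{j+l}+\gamma_l+\gamma'_l)\Bigr)\;.
\end{align*}
Lemma~\ref{l:V}(b) gives $\|\Gamma\|\le C(1+|\Sigma|+|\Sigma'|)/T+2\Phi T$.

Condition on the motion of all the other particles during these $n$ levels. The Gaussian law of the increments is then reweighted by a factor between $cA^{-2}$ and $C(1+n\eta)^2A^2$, by Lemmas~\ref{l:V}(b) and~\ref{l:A}. As $n\eta\le1$ for large $c_3$, we get $\mathbf P^*(|\Sigma|>t)\le CA^4e^{-t^2/8T}$, and the same for $\Sigma'$. By Lemma~\ref{l:norm}(a),
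\[
\|\E^*e^\Gamma-1\|\le C\bigl(\sqrt{\log N/T}+\Phi T\bigr)\;.
\]
Take $T$ to be a large multiple of $\delta^{-2}\log N$. Then $\Phi T\le Cc_\star\delta^{-2}$ by \eqref{e:small}, and \eqref{e:smooth} follows for small $c_\star$. The proof for one particle is the same, and \eqref{e:harnack} follows by iterating it along a segment.
\end{proof}

We can now prove the positivity on which everything rests.

\begin{proposition}\label{p:pos}
If $\delta$ is small enough, then for every bounded function $f$ on $\T$,
\[
D_j(f):=\iint f(y)f(y')\bigl(1-e^{-\tau v_X(y,y')}\bigr)\frac{h_j(X+y+y')}{h_j(X)}\,dy\,dy'\ge N^{-C}\|p_\tau*f\|_{L^2}^2\;.
\]
\end{proposition}

\begin{proof}
Write $1-e^{-\tau v_X}=\tau v_X\int_0^1e^{-\alpha\tau v_X}d\alpha$ and expand the first factor $v_X$ by Lemma~\ref{l:V}(c). With $f_z=\theta\,f(z+\cdot)$, this gives
\[
D_j(f)=\tau\lambda\int\frac{h_j(X+z+z)}{h_j(X)}\iint f_z(\xi)f_z(\xi')\,\Gamma_z\,(1+\Gamma'_z)\,d\xi\,d\xi'\,dz\;.
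\]
Here $\|\Gamma_z'\|\le C(\delta+\tau)$, by Lemmas~\ref{l:norm}(a), \ref{l:V}(b) and~\ref{l:smooth}. The inner integral is therefore at least $c\,\omega(m_z)\|f_z\|_*^2$. Since $\omega(m_z)\ge c/\bar n$, we obtain $D_j(f)\ge N^{-C}\int\|f_z\|_*^2dz$. Finally, $f$ is a constant multiple of $\int f_z(\cdot-z)\,dz$, so Lemma~\ref{l:norm}(b) gives $\sup|p_\tau*f|\le N^C\int\|f_z\|_*dz$.
\end{proof}

\section{The spectral gap}\label{s:gap}

To prove Theorem~\ref{t:gap}, we reveal a path with law $\pi_k$ level by level. Within a level, we reveal the active positions $x^i_j$ one at a time, in a fixed order.

Consider one such step. The measure $q=q^i_j$ has the form $w_1p+w_0\delta_*$, where $w_0,w_1\in\{\eta,1\}$ and $p$ is a Gaussian law or the uniform law on a cube. Let $h(z)$ be the total weight of everything that remains after $x^i_j=z$ has been revealed, including the potential at level $j$. Let $h(z,y)$ and $h(z,y,y')$ be the same weight with further lines started at level $j$ from $y$ and $y'$. These functions are \emph{symmetric}, since all the particles present at level $j$ evolve by the same rule. An argument equal to $*$ can be dropped.

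The functions $h$ are averages of $e^{-\tau\tV}h_j$ over the other positions of the level. They therefore satisfy the bounds of Lemma~\ref{l:A} and \eqref{e:harnack} in each variable, after enlarging $A$ and $C$.

\begin{lemma}\label{l:step}
If $\delta$ is small enough, then for every bounded $\varphi$ on $\T_*$ with $\int\varphi\,dq=0$ there is a bounded antisymmetric function $t$ on $\T_*^2$ such that
\begin{gather}
\int t(z,y)h(z,y)\,q(dy)=\varphi(z)\;,\label{e:solve}\\
\iiint t(z,y)t(z,y')h(z,y,y')\,dq^{\otimes3}\ge N^{-C}\iint t(z,y)^2h(z,y)\,dq^{\otimes2}\;.\label{e:coercive}
\end{gather}
\end{lemma}

\begin{proof}
Choose $s\in\R$ so that $u(z)=-\varphi(z)-sw_0h(z)$ has mean zero under $p$. For $z,y\in\T$, set
\[
t(z,*)=-t(*,z)=-s\;,\qquad t(z,y)=\frac{u(y)-u(z)}{w_1h(z,y)}\;,
\]
and put $t(*,*)=0$. Then \eqref{e:solve} holds for $z\in\T$. It also holds for $z=*$, because both sides integrate to zero against $q$.

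Write $h(p)=\int h\,dp$ and $h(p,p)=\iint h\,dp^{\otimes2}$. Using $\int u\,dp=0$, the two integrals in \eqref{e:coercive} are, respectively,
\[
w_0w_1s^2\bigl(w_0h(p)+w_1h(p,p)\bigr)+w_1I\qquad\text{and}\qquad 2w_0w_1s^2h(p)+I'\;,
\]
where
\begin{gather*}
I=\iiint\bigl(u(y)-u(z)\bigr)\bigl(u(y')-u(z)\bigr)\Theta(z,y,y')\,dp^{\otimes3}\;,\qquad\Theta=\frac{h(z,y,y')}{h(z,y)h(z,y')}\;,\\
I'=\iint\frac{(u(y)-u(z))^2}{h(z,y)}\,dp^{\otimes2}\;.
\end{gather*}
Since $w_0,w_1\ge\eta$, it remains to show that $I\ge N^{-C}I'$.

Let $x$ be the centre of $p$. Set $\vartheta(z)=\Theta(z,x,x)$ and $\bar\vartheta=\vartheta/\vartheta(x)$. By \eqref{e:harnack}, we have $|\log\bar\vartheta(z)|\le C\delta(1+|z-x|)$ and
\[
|\Theta(z,y,y')/\vartheta(z)-1|\le\epsilon(y,y'):=e^{C\delta(1+|y-x|+|y'-x|)}-1\;.
\]
Replacing $\Theta$ by $\vartheta(z)$ turns $I$ into $I_0=\int u^2\vartheta\,dp$. For fixed $z$, Cauchy--Schwarz in $(y,y')$ with the weight $\bar\vartheta(y)\bar\vartheta(y')$, together with the Gaussian tails of $p$, gives
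\[
\iint\bigl(|u(y)|+|u(z)|\bigr)\bigl(|u(y')|+|u(z)|\bigr)\epsilon(y,y')\,dp^{\otimes2}\le C\delta\bigl(I_0/\vartheta(x)+u(z)^2\bigr)\;.
\]
Integrating against $\vartheta(z)p(dz)$ shows that $|I-I_0|\le C\delta I_0$, so $I\ge I_0/2$. On the other hand, $\vartheta(z)\ge A^{-2}/h(z)$ and $h(z,y)\ge h(z)/A$, so $I'\le4A^3I_0$.
\end{proof}

We now fix $\delta$ as required by Proposition~\ref{p:pos} and Lemma~\ref{l:step}.

\begin{proof}[Proof of Theorem~\ref{t:gap}]
The worm states have total weight at most $KL^dAZ_k$. The bound on the mean length of an excursion then follows from Kac's formula for return times.

Let $g$ be a bounded function on $\Omega$ with $\E g=0$, where $\E$ refers to $\pi_k$. Extend it to worm states as the expected value of $g$ at the first visit to $\Omega$, with value $0$ if there is no such visit. Define
\begin{align*}
\mathcal D(g)={}&\frac1{Z_k}\sum_j\int_{\Omega_j\setminus\Omega}W(w)\bigl(g(w)-g(w^-)\bigr)^2\\
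&+\frac1{Z_k}\sum_{j,i}\int_{\Omega_j}\bigl(W(w)\wedge W(\mathsf s_{j,i}w)\bigr)\bigl(g(w)-g(\mathsf s_{j,i}w)\bigr)^2\;.
\end{align*}
We have $\varrho W(w^-)\ge cL^{-d}W(w)$, and there are at most $N^C$ moves. Hence $\mathcal D(g)$ is at most $N^C$ times the Dirichlet form of the chain of steps, taken with respect to $W/Z_k$. Since the extension is harmonic off $\Omega$, the latter is twice the Dirichlet form of the chain of excursions. It is therefore enough to prove that
\begin{equation}\label{e:poincare}
\E g^2\le N^C\mathcal D(g)\;.
\end{equation}

\emph{An adapted signed measure.} At any stage during level $j$, let $\mathcal F$ denote what has been revealed. Let $a(y)$ be the total weight of all completions with one further line started at level $j$ from $y\in\T_*$, divided by the total weight without it. Define $b(y,y')$ in the same way with two further lines. Within a level, $a(y)$ and $b(y,y')$ are martingales. We construct an adapted signed measure $\mu$ on $\T_*$, with bounded density, such that at every stage
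\begin{equation}\label{e:inv}
\int a\,d\mu=\E(g\,|\,\mathcal F)\;.
\end{equation}

We start from $\mu=0$. The next position $z=x^i_j$ has conditional law proportional to $h(z)q(dz)$, and once it is revealed we have $a(y)=h(z,y)/h(z)$. Set
\[
\varphi(z)=h(z)\,\E(g\,|\,\mathcal F,z)-\int h(z,y)\,\mu(dy)\;.
\]
Then $\int\varphi\,dq=0$ by \eqref{e:inv}. Let $t=t_{j,i}$ be given by Lemma~\ref{l:step}, and put $t_{j,i}=0$ if $i$ is not active. When $z$ is revealed, we replace $\mu$ by $\mu+t(z,y)q(dy)$. By \eqref{e:solve}, this preserves \eqref{e:inv}.

At the end of level $j$, let $f_j$ be the density of $\mu$ on $\T$. Let $\tilde\mu$ be $\mu$ multiplied by $e^{-\tau(\tV(X_j+y)-\tV(X_j))}$, and let $\tilde f_j$ be its density on $\T$. We begin level $j+1$ with the measure $\int\tilde\mu(dy)q(y,\cdot)$, which again preserves \eqref{e:inv}. After level $k$, we replace $\mu$ by $\tilde\mu(\T_*)\delta_*$. By \eqref{e:inv}, this final measure is $g\,\delta_*$.

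\emph{A formula for the variance.} We follow the expectation of $\iint b\,d\mu\,d\mu$, which starts at $0$ and ends at $\E g^2$. When a position is revealed, its conditional expectation increases by $(\int h\,dq)^{-1}$ times
\[
2\int\mu(dy')\iint t(z,y)h(z,y,y')\,q(dz)q(dy)+\iiint t(z,y)t(z,y')h(z,y,y')\,dq^{\otimes3}\;.
\]
The first term vanishes, since $t$ is antisymmetric and $h$ is symmetric. Call the remaining increase $\Pi_{j,i}$.

At the end of level $j$, we have
\[
\iint b\,d\mu\,d\mu=\iint e^{-\tau v_{X_j}(y,y')}\,\frac{h_j(X_j+y+y')}{h_j(X_j)}\,\tilde\mu(dy)\tilde\mu(dy')\;.
\]
Passing to the next level removes the factor $e^{-\tau v_{X_j}}$. As $v_X$ vanishes when one of its arguments is $*$, the increase is $D_j(\tilde f_j)$. We have obtained the identity
\begin{equation}\label{e:variance}
\E g^2=\sum_{j,i}\E\,\Pi_{j,i}+\sum_j\E\,D_j(\tilde f_j)\;.
\end{equation}

Consider the two quantities
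\[
\mathcal I_{j,i}=\E\int t_{j,i}(x^i_j,y)^2a(y)\,q^i_j(dy)\;,\qquad\mathcal I_j=\E\int_\T f_j(y)^2a(y)\,dy\;,
\]
where $a$ is evaluated just after $x^i_j$ is revealed and at the end of level $j$, respectively. By \eqref{e:coercive}, $\mathcal I_{j,i}\le N^C\E\,\Pi_{j,i}$. Next, with $\tilde f_0=0$,
\[
f_j=p_\tau*\tilde f_{j-1}+\sum_it_{j,i}(x^i_j,\cdot)\,q^i_j\qquad\text{on }\T\;.
\]
Using Proposition~\ref{p:pos}, $A^{-1}\le a\le A$ and $q^i_j\le\bar q$, we get $\mathcal I_j\le N^C(\E D_{j-1}(\tilde f_{j-1})+\sum_i\mathcal I_{j,i})$. All the terms in \eqref{e:variance} are non-negative, so
\begin{equation}\label{e:energy}
\sum_{j,i}\mathcal I_{j,i}+\sum_j\mathcal I_j\le N^C\,\E g^2\;.
\end{equation}

\emph{A second formula for the variance.} Define $a_g(y)$ like $a(y)$, but with each completion $w$ in the numerator weighted by $g(w)$. This is again a martingale within a level. The expectation of $\int a_g\,d\mu$ also starts at $0$ and ends at $\E g^2$.

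When $x^i_j$ is revealed, this expectation increases by $Z_k^{-1}\int_{\Omega_j}Jg$, where
\[
J(w)=W(w)\,q^i_j(\gamma_j)\,t_{j,i}(x^i_j,\gamma_j)\;.
\]
The swap $\mathsf s=\mathsf s_{j,i}$ preserves the reference measure, everything revealed earlier, and the product $W(w)q^i_j(\gamma_j)$. Therefore $J\circ\mathsf s=-J$, and the increase equals $(2Z_k)^{-1}\int J\,(g-g\circ\mathsf s)$. Moreover,
\[
\frac1{Z_k}\int\frac{J^2}{W\wedge(W\circ\mathsf s)}=\frac1{Z_k}\int W\,q^i_j(\gamma_j)\,t_{j,i}^2\,\max\bigl(q^i_j(x^i_j),q^i_j(\gamma_j)\bigr)\le\bar q\,\mathcal I_{j,i}\;.
\]
On passing from level $j$ to the next, the increase is
\[
\frac1{Z_k}\int_{\Omega_j\setminus\Omega}W(w)f_j(\gamma_j)\bigl(g(w^-)-g(w)\bigr)\;,
\]
and $Z_k^{-1}\int_{\Omega_j\setminus\Omega}Wf_j(\gamma_j)^2=\mathcal I_j$. Summing all the increases and using Cauchy--Schwarz and \eqref{e:energy}, we find $\E g^2\le N^C(\E g^2)^{1/2}\mathcal D(g)^{1/2}$. This is \eqref{e:poincare}.
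\end{proof}

\section{Bias and cost of the algorithm}\label{s:bias}

Let $\widetilde E$ be defined like $E$, with $\tV$ in place of $V$. By Lemma~\ref{l:V}(a), both infima lie in $[-\kappa n_*,0]$ and are attained with at most $n_*\le CL^d/\lambda$ particles. We first show that the softening of the potential is harmless.

\begin{proposition}\label{p:sat}
If $C_2$ is large enough, then $|\widetilde E-E|\le\eps/4$.
\end{proposition}

\begin{proof}
Let $V^\sharp\in\{V,\tV\}$. Choose $n$ to minimise the corresponding ground state energy $E_n^\sharp$, let $\psi$ be the normalised ground state, and write $\langle\cdot\rangle$ for averages under $\psi^2$. On configurations with at most $n_*$ points we have $|V-\tV|\le Cn_*^2$, uniformly in $S$. By the variational principle, it suffices to show in both cases that $\max_zm_z>S$ has probability at most $c\eps/n_*^2$. We bound the density first on the scale $\rho=\kappa^{-1/2}$ and then on the unit scale.

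Fix $z\in\T$ and an integer $l\ge1$. Set $\phi(x)=e^{-|x-z|/\rho}$, $\mathsf v=\int\phi$, $Y=\sum_i\phi(x_i)$ and $Y_0=C(n_1\mathsf v+l^2)$. For $0\le l'\le l$, let
\[
\chi_i^2=\phi(x_i)\bigl(Y-\phi(x_i)+Y_0\bigr)^{l'}\;.
\]
Since $|\nabla\phi|\le\phi/\rho$ and $Y_0\ge l^2$, the full gradient satisfies $|\nabla\chi_i|^2\le\kappa\chi_i^2$. Let $\Phi_i=V^\sharp(X)-V^\sharp(X\setminus x_i)$. As $E^\sharp_{n-1}\ge E^\sharp_n$, we have the operator inequality $\mathcal H_n^\sharp-E_n^\sharp\ge\Phi_i$. The usual localisation identity then gives
\[
\langle\chi_i^2\Phi_i\rangle\le\bigl(\chi_i\psi,(\mathcal H^\sharp_n-E^\sharp_n)\chi_i\psi\bigr)=\langle|\nabla\chi_i|^2\rangle\le\kappa\langle\chi_i^2\rangle\;.
\]
Call $x_i$ sparse if it has fewer than $n_1$ other particles within $r_0$. A cube containing a sparse particle contains at most $n_1$ particles, so the sparse particles contribute at most $Cn_1\mathsf v$ to $Y$. By Lemma~\ref{l:V}(a), $\Phi_i-\kappa\ge-2\kappa$ for sparse particles and $\Phi_i-\kappa\ge6\kappa$ for the others. Also, $\chi_i^2$ lies between $\frac12$ and $1$ times $\phi(x_i)(Y+Y_0)^{l'}$. Summing over $i$, we obtain $\langle(Y+Y_0)^{l'}(Y-Y_0)\rangle\le0$ if the constant in $Y_0$ is large. By induction on $l'$,
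\begin{equation}\label{e:moment}
\langle Y^l\rangle\le(2Y_0)^l\;.
\end{equation}

For $l\le n$, let $\mathbf y$ denote the first $l$ particles and $X'$ the others. We have $V^\sharp(X'+\mathbf y)\ge V^\sharp(X')-\kappa l$ and $E^\sharp_{n-l}\ge E^\sharp_n$. Apply the Feynman--Kac formula to $\psi$ over the time $\rho^2=1/\kappa$, and take the $L^2$ norm in $X'$. This gives
\[
\|\psi(\mathbf y,\cdot)\|^2\le e^{2l}\int\prod_{i\le l}p_{\rho^2}(y_i-y_i')\,\|\psi(\mathbf y',\cdot)\|^2\,d\mathbf y'\;.
\]
For $|y-z|\le2R$, we have $p_{\rho^2}(y-y')\le C\phi(y')/\mathsf v$. By \eqref{e:moment}, the $l$th factorial moment of the number of particles within $2R$ of $z$ is therefore at most
\[
(C/\mathsf v)^l\langle Y^l\rangle\le\bigl(C(n_1+l^2)\bigr)^l\;.
\]
Take $l$ to be a large multiple of $\log N$. For large $C_2$, this number of particles then exceeds $S$ with probability at most $2^{-l}$. A union bound over $CL^d$ points $z$ completes the proof.
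\end{proof}

The next result deals with the time step, the finite horizon and the weight $\eta$.

\begin{proposition}\label{p:disc}
If $c_1,c_2,c_3$ are chosen large in this order, then $|\beta^{-1}\log Z_K+\widetilde E|\le\eps/2$.
\end{proposition}

\begin{proof}
In this proof, the constants do not depend on $c_1,c_2,c_3$. Give $\T^n$ its normalised measure and set $\mathsf T_n=e^{-\tau\tV/2}e^{\tau\Delta}e^{-\tau\tV/2}$. By Assumption~\ref{a:v}, $v$ and $\vo$ are $\alpha$-H\"older for some $\alpha\in(0,1]$. For $n\le n_*$, the supremum and the H\"older constant of $\tV$ are at most $N^C$. Comparing kernels by the Feynman--Kac formula and applying Schur's test, we get
\[
\|\mathsf T_n-e^{-\tau(-\Delta+\tV)}\|\le N^C\tau^{1+\alpha/2}\;.
\]
For $n>n_*$ we have $\|\mathsf T_n\|\le1=\|\mathsf T_0\|$. Hence $\Lambda=\sup_n\|\mathsf T_n\|\ge1$ is attained at some $n\le n_*$, and $|\tau^{-1}\log\Lambda+\widetilde E|\le\eps/8$ for large $c_2$. We may also assume that $e^{-\tau\tV}\le3/2$.

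For the upper bound on $Z_K$, give functions of the configuration the maximum over $n$ of their $L^2(\T^n)$ norms. Removing a particle has norm $1$, and averaging a new particle over a cube has norm at most $\sqrt{n_c}$. The terms of a time step in which some particle appears or disappears thus have total norm at most $(1+\eta\sqrt{n_c})^{\bar n}-1$. It follows that
\[
Z_K\le2\Bigl(\Lambda+2\bigl((1+\eta\sqrt{n_c})^{\bar n}-1\bigr)\Bigr)^K\le2\Lambda^Ke^{\beta\eps/8}
\]
for large $c_3$.

For the lower bound, take the maximising $n\le n_*\le n_s$. Keep only the paths in which $n$ prescribed slots of level $1$ are used and no other particle appears or disappears. After $j_0=\lceil1/\tau\rceil$ further steps, their weight has density at least $\eta^ne^{-N^C}$ on $\T^n$. Let $\phi$ be the positive normalised top eigenfunction of $\mathsf T_n$. The kernel of $\mathsf T_n^{j_0}$ is at most $e^{N^C}$, so $\sup\phi\le e^{N^C}$ and $\int\phi\ge e^{-N^C}$. By the spectral theorem,
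\[
\log Z_K\ge K\log\Lambda-N^C-n_*\log(1/\eta)\;.
\]
Since $\log(1/\eta)\le N$ for large $N$, a large $c_1$ makes the last two terms at most $\beta\eps/8$ in total.
\end{proof}

It remains to control the ensemble.

\begin{proof}[Proof of Theorem~\ref{t:main}]
For large $c_2$ and $c_3$, the weights $P$ of Step 3 are at most $2$. Extending a path of law $\pi_k$ and weighting it by $P$ gives the measure $r_k\pi_{k+1}$, where $r_k=Z_{k+1}/Z_k\le2$. Leaving the slots of level $1$ empty shows that $r_k\ge1$.

Let $\alpha=\eps\tau/8$, and let $\mathcal A_k$ be the event that $|\widehat r_j-r_j|\le\alpha$ for all $j<k$. On $\mathcal A_K$ we have $|\widehat E+\beta^{-1}\log Z_K|\le\eps/4$. Together with Propositions~\ref{p:sat} and~\ref{p:disc}, this gives $|\widehat E-E|\le\eps$.

Let $\mathsf K$ be the transition operator of Step 5, and let $\epsilon_0$ bound its norm on functions of mean zero. Excursions do nothing with probability $1/2$, so their spectrum is non-negative. By Theorem~\ref{t:gap}, we can make $\epsilon_0$ smaller than any prescribed power of $1/N$ with $n_{\rm mix}\le N^C$.

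Let $\nu_k$ be the law of one path at the start of round $k$, restricted to $\mathcal A_k$. Let $\nu_k'$ be the law of one path after the following Step 4, restricted to $\mathcal A_{k+1}$. We claim that
\[
\|d\nu_k/d\pi_k\|_{L^2(\pi_k)}\le2\;,\qquad\|d\nu_k'/d\pi_{k+1}\|_{L^2(\pi_{k+1})}\le8\;.
\]
The first bound holds for $k=0$. Since $\widehat r_k\ge1/2$ on $\mathcal A_{k+1}$, the second density is at most $2r_k$ times the first, evaluated at the first $k$ levels. As $P\le2$ and $r_k\le2$, the first bound implies the second. After Step 5 the norm is at most $1+8\epsilon_0\le2$, which closes the induction.

Given the ensemble just before Step 4 of round $k$, the paths of round $k+1$ are independent and identically distributed. Hence $\widehat r_{k+1}$ has conditional variance at most $4/M$. Let $\bar P$ be the mean weight of the extension of a path, so that $\pi_{k+1}(\bar P)=r_{k+1}$. On $\mathcal A_{k+1}$, the conditional mean of $\widehat r_{k+1}$ differs from $r_{k+1}$ by an amount whose expectation is at most
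\[
\int|\mathsf K\bar P-r_{k+1}|\,d\nu'_k\le16\epsilon_0\;.
\]
The inequalities of Chebyshev and Markov give
\[
\mathbf P(\mathcal A_{k+1}\setminus\mathcal A_{k+2})\le\frac{16}{M\alpha^2}+\frac{32\epsilon_0}\alpha\;,
\]
and the same bound holds for the first round. We can thus choose $M,n_{\rm mix}\le N^C$ so that $\mathbf P(\mathcal A_K)\ge9/10$.

On the events $\mathcal A_k$, each of the $KMn_{\rm mix}$ excursions starts from a law whose density has $L^2$ norm at most $8$. By Theorem~\ref{t:gap}, Markov's inequality and Cauchy--Schwarz, it takes more than $\ell$ steps with probability at most $8(N^C/\ell)^{1/2}$. For a suitable polynomial $\ell$, the probability that any of them does so is at most $1/10$.

Finally, the integrand in \eqref{e:tV} is Lipschitz in $z$ with constant $N^C$. Quadrature therefore gives $\tV$ to any prescribed inverse polynomial accuracy at polynomial cost. For a high enough accuracy, this alters one of the polynomially many random decisions with probability at most $1/20$. Its effect on $\widehat E$ is negligible, and is absorbed by the slack in the proof of Proposition~\ref{p:disc}.
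\end{proof}

\begin{remark}
The logarithms in \eqref{e:small} have two sources. One factor comes from $\log A$ in Lemma~\ref{l:smooth}. The others come from the rare dense clusters, which we removed by softening the potential. The identity \eqref{e:variance} holds at any coupling. To reach a fixed $\lambda$ in arbitrarily large volumes, one would have to show that its last sum is positive on average, where we have proved positivity for every configuration. We do not know how to do this.
\end{remark}

\end{document}
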